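\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\ca}{\mathcal}
\newcommand{\V}{\ca V}
\newcommand{\W}{\ca W}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Cmd}{\mathbf{Cmd}}
\newcommand{\Ladj}{\mathbf{Ladj}}
\newcommand{\Spn}{\mathbf{Spn}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Coc}{\mathbf{Coc}}
\newcommand{\VCat}{\V\text{-}\mathbf{Cat}}
\newcommand{\VCocat}{\V\text{-}\mathbf{Cocat}}
\newcommand{\WCocat}{\W\text{-}\mathbf{Cocat}}
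\newcommand{\TT}{\mathbf T}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Coact}{Coact}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Enriched duality in higher equipments]{Enriched duality in higher equipments: categories, cocategories and equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the enrichment of $\V$-categories in $\V$-cocategories in two directions. First, the base may be any presentably monoidal $\infty$-category. Cocategories are then taken in its centre, or in $\V$ itself if $\V$ is $\mathbb E_2$-monoidal, and for closed bases presentability can be replaced by the existence of cofree cocategories and totalizations. Second, the Sweedler hom is the object of objects of a category internal to cocategories. These internal categories form an enrichment which records natural transformations and is invariant under equivalence of $\V$-categories. We also determine the cocategories whose Sweedler product respects equivalences, and show that the invariant enrichment cannot be tensored.
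\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Universal measuring comonoids enrich monoids in comonoids in every locally presentable braided monoidal closed category \cite{HLV}; see \cite{AJ} for the differential graded case. Vasilakopoulou \cite[\S4.4]{Vas} proved the many-object version: if $\V$ is locally presentable and symmetric monoidal closed, then $\VCat$ is a tensored and cotensored $\VCocat$-category, compatibly with the (op)fibrations over sets. The hom is the \emph{Sweedler hom} $T(A,B)$, the tensor is the \emph{Sweedler product} $C\tr A$, and the cotensor is a convolution category $K(C,B)$. The result has since been carried over to locally presentable double categories \cite{AV,ATV}. For $\infty$-categories, P\'eroux \cite{Per} enriched algebras over an operad in coalgebras, for a presentably symmetric monoidal base. In the associative case this is the one-object situation.

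Our first result, Theorem \ref{thm:main}, is the many-object theorem for enriched $\infty$-categories with spaces of objects. No commutativity is required of $\V$: the cocategories live in any $\mathbb E_2$-monoidal $\W$ acting centrally on $\V$, such as its centre. Tensors and cotensors need no presentability. Homs exist as soon as cofree cocategories and totalizations do, which is automatic in the presentable case. When $\W=\V$ and cocategories have limits, this condition is also necessary. The theorem of \cite{Vas} is a special case (Proposition \ref{prop:classical}).

That result still treats a $\V$-category as coming with a specified collection of objects. The objects of $T(A,B)$ are all maps $\ob A\to\ob B$, so $T$ is not invariant under equivalence, and natural transformations are explicitly set aside in \cite[\S4]{Vas}. Our second result, Theorem \ref{thm:two}, removes both limitations. The Sweedler hom extends to an internal category $\TT(A,B)$ in cocategories, and these form an equivalence-invariant enrichment of the $(\infty,2)$-category of $\V$-categories, with cotensors $K(C,B)$. This strengthens the conclusion of \cite{Vas} even under its own hypotheses (Corollary \ref{cor:two}). Holstein and Lazarev \cite{HL} obtain a homotopy-invariant enrichment of a different kind, for dg categories over a field, by twisting convolution with Maurer--Cartan elements.

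Invariance necessarily costs the tensors (Proposition \ref{prop:notensor}). Theorem \ref{thm:epi} identifies the cocategories $C$ for which $C\tr-$ preserves equivalences. Over an additive base they are only the trivial ones.

The main difficulty is to make the Sweedler product a coherent action. We represent monads by Kleisli arrows, as Reutter and Zetto \cite{RZ} do for enriched $\infty$-categories, and comonads by Eilenberg--Moore arrows. Both are degenerate spans, and the action is a localization of the pointwise tensor product of spans. Describing measurings through categories of (co)algebras has a precedent in the interaction laws of \cite{MRU}. Building the Sweedler operations from (co)free objects follows \cite{AJ}, and building adjoints fibrewise follows \cite{Vas}.

Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:equip} enriches monads in comonads in a monoidal $(\infty,2)$-categorical equipment. Section \ref{sec:mat} specializes to matrices and proves the theorems above.

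\section{Preliminaries}\label{sec:prelim}

From now on \emph{category} means $\infty$-category, \emph{2-category} means $(\infty,2)$-category, and \emph{ordinary} refers to the classical notions. We write $\ca S$ for small spaces, $\CAT$ for large categories and $\ca P(-)$ for presheaves, formed in a larger universe when necessary.

\subsection{Algebras and coalgebras}

Let $\ca R$ be a monoidal category. We write $\Fr$ and $\Cof$ for the free algebra and cofree coalgebra functors, when they exist.

\begin{lem}\label{lem:res}
If $\Fr$ exists, every algebra is the geometric realization of a simplicial object of free algebras. If $\Cof$ exists, every coalgebra is the totalization of a cosimplicial object of cofree coalgebras.
\end{lem}

\begin{proof}
Give $\ca P(\ca R)$ the Day convolution. Then $\Alg(\ca R)$ consists of the algebras in $\ca P(\ca R)$ with representable underlying object. The forgetful functor of $\Alg(\ca P(\ca R))$ is conservative and preserves realizations \cite[3.2.2.6, 3.2.3.1]{HA}, and the Yoneda embedding preserves split realizations. So $\Alg(\ca R)\to\ca R$ is monadic \cite[4.7.3.5]{HA}, and we take the bar resolution. The second claim is the first for $\ca R^\op$.
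\end{proof}

Suppose $\ca R$ acts on the right on a category containing an object $\Phi$. Write $\Act(A,\Phi)$ for the space of actions of an algebra $A$ on $\Phi$. If $G\mapsto\Map(\Phi G,\Phi)$ is represented by $B$, then $B$ is canonically an algebra acting on $\Phi$. Any action of an algebra $B$ whose underlying map $\Phi B\to\Phi$ is universal in this sense induces $\Map(A,B)\simeq\Act(A,\Phi)$ \cite[\S4.7.1]{HA}. Dual statements hold for spaces $\Coact$ of coactions.

\subsection{Actions and enrichment}

If a monoidal category $\ca C$ acts on $\ca D$ and each $-\ot d$ has a right adjoint, these adjoints are the homs of a tensored enrichment of $\ca D$ in $\ca C$; see \cite[4.2.1.28]{HA}, \cite[\S7.4]{GH} and \cite{He2}. Right adjoints to the functors $c\ot-$ are cotensors. Applying this to the action of $\ca P(\ca C)$ on $\ca P(\ca D)$ shows that any $\ca C$-module is enriched in $\ca P(\ca C)$, with homs $\Map(-\ot d,d')$.

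\begin{thm}[{\cite[2.2.1.9]{HA}}]\label{thm:loc}
Suppose given reflective subcategories of $\ca C$ and $\ca D$, such that the tensor product and the action preserve local equivalences in each variable. Then the subcategories inherit a monoidal structure and an action, and the reflections preserve these. The same holds for $\mathbb E_k$-monoidal structures on $\ca C$.
\end{thm}

\subsection{Kleisli and Eilenberg--Moore objects}

An \emph{ambient 2-category} is a $\CAT$-module in the categories which are presentable relative to the large universe. It has hom-categories and all weighted limits and colimits. Monads and comonads on an object $E$ are algebras and coalgebras in $\End(E)$. A representing algebra for $G\mapsto\Map(\Phi G,\Phi)$, where $\Phi\colon E\to N$, is the \emph{endomorphism monad} of $\Phi$. If $\Phi$ has a right adjoint $\Phi^R$, this monad is $\Phi^R\Phi$.

Let $U\colon M\to E$ be a left adjoint, with comonad $C=UU^R$ and coaction $\rho\colon U\to CU$. Since $-\circ U^R$ is left adjoint to $-\circ U$, for all $S,S'\colon E\to N$ we have
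\begin{equation}\label{eq:mate}
\Map(SC,S')\xrightarrow{\ \sim\ }\Map(SU,S'U),\qquad\theta\mapsto\theta U\cdot S\rho.
\end{equation}

We use the higher form of Street's formal theory of monads \cite{Str}. It is due to Heine \cite[\S1]{He1} (see also \cite{Hau}), and we apply it after reversing 1-cells or 2-cells.

\begin{thm}\label{thm:formal}
For a monad $A$ and a comonad $C$ on $E$ there are left adjoints $F_A\colon E\to N_A$ and $U_C\colon M_C\to E$, inducing $A$ and $C$, such that
\[
\Map_{E/}(F_A,\Phi)\simeq\Act(A,\Phi),\qquad\Map_{/E}(U,U_C)\simeq\Coact(C,U)
\]
naturally in arbitrary $\Phi\colon E\to N$ and $U\colon M\to E$. The functors $A\mapsto F_A$ and $C\mapsto U_C$ are fully faithful. On left adjoints into $E$, the functor $U\mapsto UU^R$ is left adjoint to $C\mapsto U_C$.
\end{thm}

\section{Higher equipments}\label{sec:equip}

\subsection{Monoidal equipments}

The following notion plays the part of the monoidal fibrant double categories in \cite{Vas}.

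\begin{defi}
A \emph{monoidal equipment} consists of an algebra $\PP$ in ambient 2-categories and a monoidal functor $\ca B\to\PP$ sending every arrow to a left adjoint. A \emph{module} over it consists of a left $\PP$-module $\QQ$ in ambient 2-categories, a left $\ca B$-module $\ca A$, and a $\ca B$-linear functor $\ca A\to\QQ$ sending every arrow to a left adjoint.
\end{defi}

Ambience is no real restriction, since monoidal 2-categories embed in their enriched presheaves \cite{Hi2}. We fix an equipment and a module, and suppress the two functors from the notation. The tensor products are 2-functors of two variables, and each $M\ot-\colon\QQ\to\QQ$ has a right 2-adjoint $[M,-]$. We consider three conditions.
\begin{itemize}
\item[(C)] The tensor products $\ca B\times\ca B\to\ca B$ and $\ca B\times\ca A\to\ca A$ have right adjoints in each variable. So does $\End(X)\times\End(Y)\to\End(X\ot Y)$, for $X\in\ca B$ and $Y$ in $\ca B$ or $\ca A$.
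\item[(F)] For $Y\in\ca A$, the category $\Alg(\End Y)$ has free objects and realizations.
\item[(R)] For $X\in\ca B$, the category $\Coalg(\End X)$ has cofree objects and totalizations.
\end{itemize}

Let $h\colon U\to U'$ be a morphism over $E$ between left adjoints, with comonads $C,C'$. It induces the comonad map $c\colon C\to C'$ which corresponds to $\rho'h$ under \eqref{eq:mate}. We call $h$ a \emph{weak equivalence} if $c$ is invertible.

\begin{lem}\label{lem:over}
The morphism $h$ is a weak equivalence if and only if $\Map(SU',S'U')\to\Map(SU,S'U)$ is invertible for all $S,S'\colon E\to N$. Weak equivalences are preserved by 2-functors, by composition with a left adjoint $E\to E'$, and by tensoring on either side with a left adjoint.
\end{lem}

\begin{proof}
Naturally in $\theta$ and $h$, we have $(\theta U'\cdot S\rho')h\simeq(\theta\cdot Sc)U\cdot S\rho$. So \eqref{eq:mate} turns the map in question into precomposition with $Sc$. This gives one implication, and $S=1$ with the Yoneda lemma gives the other. A 2-functor preserves adjunctions and the relation $cU\cdot\rho\simeq\rho'h$. Stability under composition is clear from the criterion. Stability under tensoring follows from $U\ot U''\simeq(1\ot U'')(U\ot1)$ and its mirror image.
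\end{proof}

A morphism $j\colon\Phi\to\Phi'$ between arbitrary arrows out of $E$ is called a \emph{weak equivalence} if $\Map(\Phi G,\Phi)\to\Map(\Phi'G,\Phi')$ is invertible for all $G\in\End(E)$.

\begin{lem}\label{lem:under}
Let $j\colon\Phi\to\Phi'$ be a weak equivalence, and suppose $\Phi$ has endomorphism monad $B$.
\begin{enumerate}
\item The canonical morphism $F_B\to\Phi$ is a weak equivalence. The arrow $\Phi'$ also has endomorphism monad $B$, and $\Map_{E/}(F_A,j)$ is invertible for every monad $A$.
\item If $S,f\colon E'\to E$ and $f$ is a left adjoint, then $j$ induces $\Map(\Phi S,\Phi f)\simeq\Map(\Phi'S,\Phi'f)$. In particular $\Phi f\to\Phi'f$ is a weak equivalence. Both arrows have endomorphism monad $f^RBf$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphisms $F_B\to\Phi\to\Phi'$ transport the action of $B$, and its underlying map is universal in all three cases. This proves (1). For (2), use the equivalences
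\[
\Map(\Phi S,\Phi f)\simeq\Map(\Phi Sf^R,\Phi)\simeq\Map(Sf^R,B),
\]
of which the first is natural in $\Phi$. For $S=fG$ the last space is $\Map(G,f^RBf)$.
\end{proof}

\subsection{Monads and comonads in equipments}

\begin{defi}
Let $\Ladj$ be the full subcategory of the comma category $\PP\downarrow\ca B$ on the left adjoints $U\colon M\to X$. Let $\Cmd\subseteq\Ladj$ be the full subcategory on the arrows $U_C$, and $\Mnd\subseteq\ca A\downarrow\QQ$ the full subcategory on the arrows $F_A$. The projections to $\ca B$ and $\ca A$ are denoted $\ob$.
\end{defi}

The fibres are $\Cmd_X\simeq\Coalg(\End X)$ and $\Mnd_Y\simeq\Alg(\End Y)$. The space of morphisms $U\to U'$ over $g\colon X\to X'$ is $\Map_{/X'}(gU,U')$. The space of morphisms $A\to B$ over $f\colon Y\to Z$ is $\Map_{Y/}(F_A,F_Bf)$.

\begin{prop}\label{prop:fib}
The functor $\Mnd\to\ca A$ is a cartesian fibration and $\Cmd\to\ca B$ is a cocartesian fibration. The category $\Cmd$ is a monoidal localization of $\Ladj$, the functor $\Cmd\to\ca B$ is monoidal, and the tensor product preserves cocartesian arrows. If the equipment is $\mathbb E_k$-monoidal, so is $\Cmd$.
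\end{prop}

\begin{proof}
By Lemma \ref{lem:under}, an arrow $A\to B$ for which $F_A\to F_Bf$ is a weak equivalence is cartesian, and $f^*B=f^RBf$ provides such an arrow. By Theorem \ref{thm:formal}, each $\Map_{/X}(-,U_D)$ inverts weak equivalences. With Lemma \ref{lem:over}, this shows that $C\to D$ is cocartesian if $gU_C\to U_D$ is a weak equivalence, and $g_!C=gCg^R$ provides such an arrow. It also shows that the weak equivalence $U\to U_{UU^R}$ is a reflection of $U\in\Ladj$ into $\Cmd$.

Left adjoints are closed under the pointwise tensor product of $\PP\downarrow\ca B$, and this preserves weak equivalences. The remaining claims follow from this and Theorem \ref{thm:loc}, since the reflection does not change $\ob$.
\end{proof}

\subsection{Measurings}

Let $X\in\ca B$ and $Y\in\ca A$.

\begin{defi}
Given $U\colon M\to X$, a monad $A$ on $Y$ and $\Phi\colon X\ot Y\to N$, the space $\Meas(U,A;\Phi)$ of \emph{measurings} is the space of completions of the square
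\[
\begin{tikzcd}
M\ot Y\ar[r,"1\ot F_A"]\ar[d,"U\ot1"']&M\ot N_A\ar[d,dashed]\\
X\ot Y\ar[r,"\Phi"']&N.
\end{tikzcd}
\]
We write $\Psi\colon Y\to[M,N]$ for the transpose of $\Phi(U\ot1)$, so that $\Meas(U,A;\Phi)\simeq\Map_{Y/}(F_A,\Psi)$.
\end{defi}

\begin{lem}\label{lem:cofree}
Assume {\rm(R)}. Let $\Gamma$ be a 2-functor out of $\PP$ and let $S,S'\colon\Gamma X\to N$. If $G\mapsto\Map(S\,\Gamma G,S')$ is represented on $\End(X)$ by $H$, then $C\mapsto\Map(S\,\Gamma U_C,S'\,\Gamma U_C)$ is represented on $\Cmd_X$ by $\Cof H$.
\end{lem}

\begin{proof}
Let $e\colon S\,\Gamma H\to S'$ be universal. There are maps, natural in $U\in\PP_{/X}$,
\[
\Coact(\Cof H,U)\longrightarrow\Map(U,HU)\longrightarrow\Map(S\,\Gamma U,S'\,\Gamma U).
\]
The first composes a coaction with $\Cof H\to H$, and the second sends $\gamma$ to $e\,\Gamma U\cdot S\,\Gamma\gamma$. For $U=U_C$, Theorem \ref{thm:formal} and \eqref{eq:mate} identify them with
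\[
\Map_{\Cmd_X}(C,\Cof H)\longrightarrow\Map_{\End X}(C,H)\longrightarrow\Map(S\,\Gamma C,S'),
\]
and both are invertible.
\end{proof}

\begin{prop}\label{prop:meas}
Assume {\rm(C)}. Let $U$ be a left adjoint with comonad $C$, and let $\Phi$ have endomorphism monad $B$.
\begin{enumerate}
\item The arrow $\Psi$ has an endomorphism monad, which represents $\Meas(U,-;\Phi)$. Its underlying object represents $G\mapsto\Map(C\ot G,B)$.
\item Weak equivalences between such arrows $U$, or between such arrows $\Phi$, induce weak equivalences of the transposes $\Psi$. Hence they are inverted by $\Meas$.
\item Under {\rm(F)}, the functor $B'\mapsto\Meas(U,A;F_{B'})$ is corepresentable on $\Mnd_{X\ot Y}$.
\item Under {\rm(F)} and {\rm(R)}, the functor $C'\mapsto\Meas(U_{C'},A;\Phi)$ is representable on $\Cmd_X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Applying \eqref{eq:mate} to $U\ot1$ gives, naturally in $G\in\End(Y)$,
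\begin{equation}\label{eq:chain}
\begin{split}
\Map(\Psi G,\Psi)&\simeq\Map\big(\Phi(U\ot G),\Phi(U\ot1)\big)\\
&\simeq\Map\big(\Phi(C\ot G),\Phi\big)\simeq\Map(C\ot G,B).
\end{split}
\end{equation}
The last term is representable by (C).

(2) The second term of \eqref{eq:chain} inverts weak equivalences in $U$, by Lemma \ref{lem:over}. The third inverts weak equivalences in $\Phi$, by definition. Now apply Lemma \ref{lem:under}(1).

(3), (4) By (1), $\Meas$ takes realizations in $A$ to totalizations. By (F), respectively (R), the (co)representable functors in question are closed under totalizations. So Lemma \ref{lem:res} lets us assume $A=\Fr G$. Whiskering the 2-cell $1_M\ot(F_AG\to F_A)$ with a measuring defines a map
\begin{equation}\label{eq:free}
\Meas(U,\Fr G;\Phi)\longrightarrow\Map\big(\Phi(U\ot G),\Phi(U\ot1)\big).
\end{equation}
It is natural in $U$ and $\Phi$, and invertible by (1). Likewise $\Act(\Fr(C\ot G),\Phi)\to\Map(\Phi(C\ot G),\Phi)$ is invertible and natural in $\Phi$. So is the middle equivalence of \eqref{eq:chain}. Hence $\Fr(C\ot G)$ is the object required in (3). For (4), apply Lemma \ref{lem:cofree} to the target of \eqref{eq:free}, with $\Gamma=-\ot Y$, $S=\Phi(1\ot G)$ and $S'=\Phi$. Its hypothesis asks that $\Map(-\ot G,B)$ be representable, which holds by (C).
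\end{proof}

\subsection{Enrichment of monads in comonads}

Let $\Spn(\QQ)$ be the category of spans $Y\leftarrow D\to N$ in $\QQ$ whose left vertex is given as an object of $\ca A$. Thus it is the pullback $\ca A\times_\QQ\Fun(\Lambda^2_0,\QQ)$. Under pointwise tensor products $\Spn(\PP)$ is monoidal and acts on $\Spn(\QQ)$. The assignments
\[
U\mapsto(X\xleftarrow{U}M=M),\qquad A\mapsto(Y=Y\xrightarrow{F_A}N_A)
\]
give a monoidal functor $\Ladj\to\Spn(\PP)$ and a full embedding $\Mnd\to\Spn(\QQ)$. The span $U\ot A$ is $X\ot Y\leftarrow M\ot Y\to M\ot N_A$. For $B$ over $Z$, the space of morphisms $U\ot A\to B$ over $f\colon X\ot Y\to Z$ is therefore
\begin{equation}\label{eq:span}
\Map_f(U\ot A,B)\simeq\Meas(U,A;F_Bf).
\end{equation}

\begin{thm}\label{thm:abstract}
Assume {\rm(C)} and {\rm(F)}.
\begin{enumerate}
\item There is an action $\tr$ of $\Cmd$ on $\Mnd$, over the action of $\ca B$ on $\ca A$, with
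\[
\Map(C\tr A,B)\simeq\Map(U_C\ot A,B).
\]
Each $C\tr-$ has a right adjoint $K(C,-)$. The functor $K$ takes a cocartesian and a cartesian arrow to a cartesian one.
\item Under {\rm(R)}, each $-\tr A$ has a right adjoint $T(A,-)$, and $\Cmd$ is biclosed. Thus $\Mnd$ is tensored, cotensored and enriched over $\Cmd$.
\end{enumerate}
The projections $\ob$ take $K$ and $T$, with their evaluation maps, to the corresponding adjoints for the action of $\ca B$ on $\ca A$. In this sense the fibration of monads is enriched in the monoidal opfibration of comonads.
\end{thm}

\begin{proof}
Let $\ca D\subseteq\Spn(\QQ)$ be the full subcategory on the objects equivalent to some $U\ot A$. It contains $\Mnd$ and is stable under the action of $\Ladj$.

\emph{Reflections.} Let $U\tr A$ be the object from Proposition \ref{prop:meas}(3), and $U\ot A\to U\tr A$ the universal measuring. Over $f$, composition with it is the map
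\[
\Map_{X\ot Y/}(F_{U\tr A},\Phi)\longrightarrow\Meas(U,A;\Phi)
\]
for $\Phi=F_Bf$. Both sides invert the weak equivalence $F_{f^*B}\to F_Bf$, and the map is invertible for $\Phi=F_{f^*B}$. So $\Mnd$ is reflective in $\ca D$.

\emph{Cotensors.} Given $U\colon M\to X$ and $B$ over $Z$, let $\ev\colon X\ot Y_0\to Z$ be universal in $\ca A$. Let $\Psi\colon Y_0\to[M,N_B]$ be the transpose of $F_B\ev(U\ot1)$, and let $K=K(U,B)$ be its endomorphism monad. The weak equivalence $F_K\to\Psi$ transposes to $e\colon U\ot K\to B$. We claim that $e$ induces
\begin{equation}\label{eq:cot}
\Map(d,K)\simeq\Map(U\ot d,B)\qquad(d\in\ca D).
\end{equation}
Write $d=U'\ot A$, over $X'\ot Y$. The maps $g\colon X'\ot Y\to Y_0$ correspond to the maps $X\ot X'\ot Y\to Z$. After transposing the factor $M$, the map of fibres over $g$ is
\[
\Meas(U',A;F_Kg)\longrightarrow\Meas(U',A;\Psi g).
\]
This is invertible by Lemma \ref{lem:under}(2) and Proposition \ref{prop:meas}(2).

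\emph{The action.} By \eqref{eq:cot}, each $U\ot-$ preserves the local equivalences of $\ca D$. If $h$ is a weak equivalence in $\Ladj$, so is $h\ot U'$. Hence $h\ot U'\ot A$ is a local equivalence, by \eqref{eq:span} and Proposition \ref{prop:meas}(2). Theorem \ref{thm:loc} now gives the action, and \eqref{eq:cot} gives its right adjoint. Neither reflection changes $\ob$, so the action lies over that of $\ca B$.

Let $g\colon X\to X'$ and $f\colon Z'\to Z$. For every $A$ over $Y$ and $u\colon X'\ot Y\to Z'$, Proposition \ref{prop:meas}(2) gives
\[
\Meas(U_{g_!C},A;F_{f^*B}u)\simeq\Meas(gU_C,A;F_Bfu)=\Meas(U_C,A;F_Bfu(g\ot1)).
\]
This says that $K(g_!C,f^*B)\to K(C,B)$ is cartesian.

\emph{Homs.} Given $A$ over $Y$ and $B$ over $Z$, let $\ev\colon X_0\ot Y\to Z$ be universal with $X_0\in\ca B$. Let $T\in\Cmd_{X_0}$ be the object from Proposition \ref{prop:meas}(4) for $\Phi=F_B\ev$. Its universal measuring induces
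\begin{equation}\label{eq:hom}
\Map_{\Ladj}(U,U_T)\longrightarrow\Map(U\ot A,B).
\end{equation}
Over $g\colon X\to X_0$ this is $\Map_{/X_0}(gU,U_T)\to\Meas(gU,A;F_B\ev)$. Both sides invert the reflection of $gU$ into $\Cmd_{X_0}$, where the map is invertible by the choice of $T$. Hence \eqref{eq:hom} is invertible for all $U\in\Ladj$. The assertions about $\ob K$ and $\ob T$ hold by construction.

\emph{Closedness.} Let $D,D'$ be comonads over $Y,Z\in\ca B$, and let $\ev\colon X_0\ot Y\to Z$ be universal. By the argument for \eqref{eq:hom}, it suffices to represent $C\mapsto\Coact(D',\ev(U_C\ot U_D))$ on $\Cmd_{X_0}$. By Lemma \ref{lem:res} and (R), we may take $D'=\Cof H'$. The functor then becomes that of Lemma \ref{lem:cofree}, for $\Gamma=-\ot M_D$, $S=\ev(1\ot U_D)$ and $S'=H'S$. Applying \eqref{eq:mate} to $1\ot U_D$ gives
\[
\Map(S\,\Gamma G,S')\simeq\Map(G\ot D,\ev^RH'\ev),
\]
which is representable by (C). So $-\ot D$ has a right adjoint. The argument for $D\ot-$ is the mirror image.
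\end{proof}

\section{Enriched matrices and higher (co)categories}\label{sec:mat}

\subsection{\texorpdfstring{$\V$}{V}-matrices}

Let $\Coc$ be the category of large categories with small colimits and functors preserving them. It is presentably symmetric monoidal relative to the large universe, and free cocompletion $\CAT\to\Coc$ is a symmetric monoidal left adjoint \cite[\S4.8.1, 4.8.4.2]{HA}.

\begin{defi}
A \emph{central pair} $(\W,\V)$ consists of an algebra $\W$ in $\Alg(\Coc)$, that is, an $\mathbb E_2$-algebra in $\Coc$, and a left $\W$-module $\V$ in $\Alg(\Coc)$. It is \emph{closed} if $\W$ and $\V$ are complete and the functors $\W\times\W\to\W$ and $\W\times\V\to\V$ have right adjoints in each variable. It is \emph{presentable} if $\W$ and $\V$ are presentable.
\end{defi}

Presentable pairs are closed. Every $\mathbb E_2$-algebra $\V$ gives a pair $(\V,\V)$. Every presentably monoidal $\V$ gives a pair $(\ca Z(\V),\V)$, where $\ca Z(\V)$ is its centre \cite[\S5.3.1]{HA}. The centre is the category of bimodule endofunctors of $\V$. It is a totalization of presentable categories along left adjoints, so this pair is presentable.

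Passing to right modules is a symmetric monoidal functor from $\Alg(\Coc)$ to $\Coc$-modules \cite[\S4.8.5]{HA}. Hence $\PP=\RMod_\W(\Coc)$ is an algebra in ambient 2-categories, acting on $\QQ=\RMod_\V(\Coc)$. We take $\ca B=\ca A=\ca S$, mapping to $\PP$ and $\QQ$ by
\[
X\mapsto\ca P(X)\ot\W\simeq\W^X,\qquad Y\mapsto\ca P(Y)\ot\V\simeq\V^Y.
\]
Maps of spaces go to left adjoints, since restriction of presheaves preserves colimits. This is a monoidal equipment with a module.

Since $\V^Y$ is the free module on $Y$, we have $\End(Y)\simeq\Fun(Y\times Y,\V)$. Composition and tensor product are given by
\begin{gather*}
(GG')(y,y'')=\colim_{y'}G(y,y')\ot G'(y',y''),\\
(C\ot G)((x,y),(x',y'))=C(x,x')\ot G(y,y').
\end{gather*}

\begin{defi}
We write $\VCat=\Mnd$ and $\WCocat=\Cmd$ for this equipment.
\end{defi}

Monads on $Y$ are $\V$-categories with space of objects $Y$ \cite[4.5.3]{Hi1}. The Kleisli object $N_A$ is the category of $A$-modules in $\V^Y$ \cite[4.8.4.1, 4.8.4.6]{HA}, that is, of enriched presheaves. For presentable $\V$, our $\VCat$ is therefore the category of marked modules of \cite{RZ}, which is shown there to be equivalent to the category of categorical algebras of \cite{GH}. Since $(f^*B)(y,y')=B(fy,fy')$, the cartesian arrows are the fully faithful functors.

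\subsection{Enrichment of categories in cocategories}

\begin{thm}\label{thm:main}
Let $(\W,\V)$ be a closed central pair.
\begin{enumerate}
\item The category $\WCocat$ is monoidal, and $\mathbb E_{n-1}$-monoidal if $\W$ is $\mathbb E_n$-monoidal. It acts on $\VCat$, and $C\tr-$ has a right adjoint $K(C,-)$ with
\[
\ob K(C,B)=\Map(\ob C,\ob B),\qquad K(C,B)(s,t)=\lim_{x,x'}\,[C(x,x'),B(sx,tx')].
\]
\item Suppose {\rm(R)} holds, as it does whenever $\W$ is presentable. Then $\WCocat$ is biclosed and $\VCat$ is tensored, cotensored and enriched over it, with $\ob T(A,B)=\Map(\ob A,\ob B)$. The fibration $\VCat\to\ca S$ is enriched in the monoidal opfibration $\WCocat\to\ca S$.
\item Suppose the pair is $(\V,\V)$ and $\VCocat$ is complete. Then the homs $T(A,B)$ all exist if and only if cofree cocategories exist.
\end{enumerate}
\end{thm}

\begin{proof}
Spaces are cartesian closed. The right adjoints of the entrywise tensor product of matrices are limits of internal homs, so (C) holds. Composition of matrices preserves colimits in each variable, so (F) holds \cite[3.2.3.1, 4.1.1.18]{HA}. If $\W$ is presentable, then $\End(X)$ is presentably monoidal. Its coalgebras then form a presentable category with a colimit-preserving forgetful functor \cite[\S2]{Per}, so (R) holds. Thus (1) and (2) follow from Theorem \ref{thm:abstract} and Propositions \ref{prop:fib} and \ref{prop:meas}(1).

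For (3), note that $\ob\colon\VCocat\to\ca S$ has a left adjoint, given by the initial comonads, and a right adjoint $X\mapsto1_X$. In particular it preserves limits, so the fibres have totalizations. If cofree cocategories exist, then (R) holds and (2) applies.

Conversely, let $H$ be a matrix on $X$. Put $Y=\{0,1\}$ and $Z=X\times Y$. Let $G$ be the matrix on $Y$ with $G(0,1)=I$ and all other entries initial. Let $A=\Fr G$ and $B=\Fr(H\ot G)=1_Z\sqcup(H\ot G)$. By \eqref{eq:chain} and \eqref{eq:free}, for $C\in\Cmd_X$ we have
\[
\Meas(U_C,A;F_B)\simeq\Map(C\ot G,B)\simeq\Map_{\End X}(C,H).
\]
This is compatible with precomposition in $C$, as in the proof of Lemma \ref{lem:over}. The left side is the space of maps $C\to T(A,B)$ over the transpose $X\to Z^Y$ of the identity. It is represented by $T(A,B)\times_{1_{Z^Y}}1_X$, which is therefore cofree on $H$.
\end{proof}

Sets are closed under products and exponentials, so the (co)categories with sets of objects are closed under all these operations.

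\begin{prop}\label{prop:classical}
Let $\W=\V$ be an ordinary locally presentable symmetric monoidal closed category. On (co)categories with sets of objects, Theorem \ref{thm:main} gives the enrichment of \cite[\S4.4]{Vas}.
\end{prop}

\begin{proof}
The fibres are ordinary categories of (co)monoids in matrices. Morphisms over $f$ are (co)monoid maps $A\to f^RBf$ and $fCf^R\to D$, composed by pasting, and comonads are tensored entrywise. These are the descriptions of \cite[\S\S4.2--4.3]{Vas}.

Put $\Phi=F_Bf$, $B'=f^RBf$ and $U=U_C$, and let $\beta\colon\Phi B'\to\Phi$ be the action. As $N_B$ is an ordinary category, a measuring is an ordinary action $\alpha\colon\Phi(U\ot A)\to\Phi(U\ot1)$ of the monad $1\ot A$. By \eqref{eq:chain},
\[
\alpha=(\beta\cdot\Phi\varphi)(U\ot1)\cdot\Phi(\rho\ot A)
\]
for a unique $\varphi\colon C\ot A\to B'$. Using the (co)action axioms for $\rho$ and $\beta$, the action axioms for $\alpha$ transpose to
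\[
\varphi\cdot(1\ot\mu_A)=\mu_{B'}\cdot(\varphi\circ\varphi)\cdot(\Delta\ot1),\qquad
\varphi\cdot(1\ot\eta_A)=\eta_{B'}\cdot(\epsilon\ot1).
\]
These say that the transpose of $\varphi$ is a $\V$-functor from $A$ to the convolution category of \cite{Vas}. Substituting the formula for $\alpha$ into itself shows that measurings compose by $\varphi'\cdot(1\ot\varphi)$. So the identification is natural and respects the action constraints. Hence the adjoints and the enrichments agree.
\end{proof}

\subsection{Natural transformations and equivalences}

From now on the pair is presentable. We recall the following from \cite[\S5]{GH} and \cite[\S1]{RZ}. A $\V$-category $B$ over $Z$ is \emph{univalent}, or complete, exactly when the map $Z\to N_B^\simeq$ given by $F_B$ is a monomorphism of spaces. Univalent $\V$-categories are reflective. The reflection $\widehat B$ keeps $N_B$ and replaces $Z$ by its image. The functors it inverts are the fully faithful and essentially surjective ones, called \emph{DK-equivalences}.

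Let $\ca J$ be the cartesian monoidal category of finite posets. To $J\in\ca J$ we associate the span $\ca P(\ob J)=\ca P(\ob J)\to\ca P(J)$, which defines a symmetric monoidal functor $\ca J\to\Spn(\Coc)$. Since $\PP$ is a $\Coc$-algebra, the action $\PP\times\Coc\to\PP$ is monoidal, and we obtain a monoidal functor
\begin{equation}\label{eq:J}
\Ladj\times\ca J\longrightarrow\Spn(\PP),\qquad(U,J)\mapsto U\ot J.
\end{equation}
For $A\in\VCat$, the span $J\ot A$ is again a $\V$-category, namely the usual external tensor product \cite[\S1]{RZ}. The description of $\widehat A$ shows that $J\ot-$ preserves DK-equivalences.

The decomposition $[n]=[1]\sqcup_{[0]}\dots\sqcup_{[0]}[1]$ holds on sets of objects and on presheaf categories, and tensor products preserve these colimits. Therefore
\begin{equation}\label{eq:segal}
[n]\mapsto\Map(U\ot[n]\ot A,B)\quad\text{is a Segal space.}
\end{equation}
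For univalent $B$, let $\Fun(A,B)$ be the category associated with the Segal space $\Map([\bullet]\ot A,B)$ \cite{Rez}. These categories of functors and natural transformations are the homs of the 2-category of univalent $\V$-categories.

A \emph{category object} is a simplicial object satisfying the Segal condition. Among cocategories with sets of objects, a map of category objects is a \emph{categorical equivalence} if every $\Map(C,-)$ takes it to a fully faithful and essentially surjective map of Segal spaces. In the ordinary case this is an equivalence of internal categories.

\begin{thm}\label{thm:two}
Let $(\W,\V)$ be a presentable central pair. Then $\VCat$ is enriched in $\Fun(\Delta^\op,\WCocat)$, with the levelwise tensor product, by
\[
\TT(A,B)_n=T([n]\ot A,B).
\]
\begin{enumerate}
\item Each $\TT(A,B)$ is a category object with object of objects $T(A,B)$. The cotensor of $B$ by a constant simplicial object $C$ is $K(C,B)$.
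\item On (co)categories with sets of objects, the category associated with $\Map(C,\TT(A,B))$ is $\Fun(\widehat A,\widehat{K(C,B)})$. The functor $K(C,-)$ preserves DK-equivalences, and $\TT$ takes DK-equivalences in either variable to categorical equivalences.
\item Restrict to $\V$-categories with sets of objects, and replace each $\TT(A,B)$ by its category of points. The resulting 2-category is equivalent to the 2-category of all univalent $\V$-categories.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{eq:J}, $\Ladj\times\ca J$ acts on $\Spn(\QQ)$. The full subcategory $\VCat$ is therefore enriched in $\ca P(\Ladj\times\ca J)$, with homs $(U,J)\mapsto\Map(U\ot J\ot A,B)$. Since $\ca J$ is cartesian, Day convolution on $\ca P(\ca J)$ is the pointwise product. So there are monoidal equivalences
\[
\ca P(\Ladj\times\ca J)\simeq\ca P(\Ladj)\ot\ca P(\ca J)\simeq\Fun(\ca J^\op,\ca P(\Ladj)),
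\]
with the levelwise product on the right. We change base by restricting to $\Delta\subseteq\ca J$. By \eqref{eq:hom}, level $n$ of the hom is represented by $T([n]\ot A,B)$. Thus the homs lie in the full monoidal subcategory $\Fun(\Delta^\op,\Ladj)$. A final change of base along the monoidal reflection $\Ladj\to\WCocat$ leaves them unchanged and gives the enrichment.

(1) The Segal condition is \eqref{eq:segal}. For a simplicial cocategory $D$, the comparison
\[
\Map\big(D,\TT(A,K(C,B))\big)\longrightarrow\Map\big(C\ot D,\TT(A,B)\big)
\]
is an end of the equivalences \eqref{eq:cot}, for the objects $d=U_{D_m}\ot[n]\ot A$.

(2) Let $A$ have a set $Y$ of objects, and let $B'$ be any $\V$-category. The map $B'\to\widehat{B'}$ is cartesian, over a map $Z\to\widehat Z$ which is surjective on components. Thus
\[
\Map([n]\ot A,B')\simeq\Map([n]\ot A,\widehat{B'})\times_{(\widehat Z^Y)^{n+1}}(Z^Y)^{n+1}.
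\]
Since $Y$ is a set, $Z^Y\to\widehat Z^Y$ is surjective on components. The cases $n=0,1$ then show that
\begin{equation}\label{eq:DK}
\Map([\bullet]\ot A,B')\longrightarrow\Map([\bullet]\ot A,\widehat{B'})\simeq\Map([\bullet]\ot\widehat A,\widehat{B'})
\end{equation}
is fully faithful and essentially surjective. Taking $B'=K(C,B)$ proves the first claim.

The map $K(C,B)\to K(C,\widehat B)$ is cartesian by Theorem \ref{thm:abstract}. It is surjective on components of objects, because $\ob C$ is a set. So it is a DK-equivalence, and by two-out-of-three $K(C,-)$ preserves all DK-equivalences. The invariance of $\TT$ now follows from the naturality of \eqref{eq:DK}.

(3) Taking points is restriction along $\ca J\to\Ladj\times\ca J$, so it gives the enrichment $\Map([\bullet]\ot A,B)$ induced by the action of $\ca J$. By Theorem \ref{thm:loc}, the functor $A\mapsto\widehat A$ is $\ca J$-linear, and hence enriched. It is an equivalence on hom-categories by \eqref{eq:DK}. It is essentially surjective, since a univalent $B$ is the reflection of $f^*B$ for any map $f$ from a set which meets every component of $\ob B$.
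\end{proof}

Combining this with Proposition \ref{prop:classical} gives the following.

\begin{cor}\label{cor:two}
Under the hypotheses of \cite[\S4.4]{Vas}, the enrichment of $\VCat$ in $\VCocat$ is level zero of an enrichment whose homs are internal categories in $\VCocat$. Their $C$-valued points are the $\V$-functors $A\to K(C,B)$ and the $\V$-natural transformations between them. Equivalences of $\V$-categories induce equivalences of these internal categories.\qed
\end{cor}

\subsection{The obstruction to tensors}

Let $\W=\V$ be presentably $\mathbb E_2$-monoidal. We finish by showing that the Sweedler product cannot be made invariant.

Let $N$ be a presentable right $\V$-module. Any $\Theta\colon\V^Z\to N$ has an endomorphism monad, since $G\mapsto\Map(\Theta G,\Theta)$ takes colimits to limits. Whenever an arrow $\Theta\colon\V^Z\to N$ has an endomorphism monad $B$, with $N$ presentable or not, we can apply Lemma \ref{lem:under}(2) to pairs of points of $Z$. It shows that $N_B\to N$ is fully faithful on the image of $Z$. Consequently
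\begin{equation}\label{eq:univ}
B\text{ is univalent}\iff Z\to N^\simeq\text{ is a monomorphism}.
\end{equation}

\begin{thm}\label{thm:epi}
Let $C$ be a cocategory over $X$, and let $U\colon M\to\V^X$ be any left adjoint with comonad $C$, for instance $U_C$. The following are equivalent.
\begin{enumerate}
\item $C\tr-$ preserves DK-equivalences.
\item $K(C,-)$ preserves univalent $\V$-categories.
\item For every presentable right $\V$-module $N$, the map $U^*\colon\Map(\V^X,N)\to\Map(M,N)$ is a monomorphism.
\end{enumerate}
If $\V$ is additive, they hold exactly when the counit $C\to1_X$ is invertible.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by adjunction. Suppose $\Theta\colon\V^Z\to N$ has endomorphism monad $B$. By Proposition \ref{prop:meas}(2), $K(C,B)$ is the endomorphism monad of the transpose $\V^{Z^X}\to[M,N]$ of $\Theta\,\ev(U\ot1)$. By \eqref{eq:univ}, it is univalent exactly when
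\[
Z^X\longrightarrow(N^\simeq)^X\simeq\Map(\V^X,N)\xrightarrow{\ U^*\ }\Map(M,N)
\]
is a monomorphism. Taking $\Theta=F_B$ shows that (3) implies (2).

Conversely, assume (2). Given two maps $X\to N^\simeq$, let $Z\subseteq N^\simeq$ be the union of the components they meet. This is a small space, and the resulting $B$ is univalent by \eqref{eq:univ}. So $U^*$ is a monomorphism on $Z^X$, which is a union of components containing both maps. This proves (3).

Now let $\V$ be additive and assume (3). The functor $-\circ U$ on the additive category $\End(X)$ preserves finite coproducts and, being a right adjoint, finite products. It is therefore an additive functor onto its full image. By (3) for $N=\V^X$, it is an equivalence on automorphism spaces. Unipotent matrices exhibit $\Map(S,S')$ as a retract of $\mathrm{Aut}(S\oplus S')$, compatibly with additive functors. Hence $-\circ U$ is fully faithful. Under \eqref{eq:mate}, the map $\Map(1_X,S')\to\Map(U,S'U)$ is precomposition with the counit, which is thus invertible. If the counit is invertible, we may take $U$ to be the identity, and (3) is clear.
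\end{proof}

\begin{rmk}
Additivity is needed for the last assertion. Let $\V=\ca S$, and let $E$ be a noncontractible space with contractible suspension. The functor $U=\colim\colon\ca S^E\to\ca S$ has comonad $E\times-$. It satisfies (3), because $*\sqcup_E*\simeq*$ makes each $N^\simeq\to(N^\simeq)^E$ a monomorphism.
\end{rmk}

Changing the definition of the Sweedler product does not help.

\begin{prop}\label{prop:notensor}
Suppose $\V$ is not the terminal category. There is a one-object cocategory $C$ for which $B\mapsto\widehat{K(C,B)}$ has no left adjoint on univalent $\V$-categories. Hence no enrichment of them with these cotensors is tensored.
\end{prop}

\begin{proof}
Let $C$ be the initial coalgebra. Then $K(C,B)$ has the objects of $B$ and terminal homs. So $\widehat{K(C,B)}$ is terminal if $B$ is nonempty, and empty otherwise. Since $I$ is not initial, the objects $(I,\varnothing)$ and $(\varnothing,I)$ lie in different components of $(\V\times\V)^\simeq$. By \eqref{eq:univ}, these two components form the object space of a univalent $B$. The full subcategories on the two components are nonempty and univalent, and their pullback over $B$ is empty. The functor does not preserve this pullback.
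\end{proof}

\begin{thebibliography}{MRU22}

\bibitem[AJ13]{AJ} M.~Anel and A.~Joyal, \emph{Sweedler theory for (co)algebras and the bar-cobar constructions}, arXiv:1309.6952.

\bibitem[ATV26]{ATV} V.~Aravantinos-Sotiropoulos, T.~Tsantilas and C.~Vasilakopoulou, \emph{On categories of monads and comonads in double categories}, arXiv:2606.26755.

\bibitem[AV24]{AV} V.~Aravantinos-Sotiropoulos and C.~Vasilakopoulou, \emph{Sweedler theory for double categories}, arXiv:2408.03180.

\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[Hau21]{Hau} R.~Haugseng, \emph{On lax transformations, adjunctions, and monads in $(\infty,2)$-categories}, Higher Structures 5 (2021).

\bibitem[Hei17]{He1} H.~Heine, \emph{A duality between monads and monadic morphisms}, arXiv:1712.00555.

\bibitem[Hei23]{He2} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).

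\bibitem[Hin20]{Hi1} V.~Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. 367 (2020).

\bibitem[Hin21]{Hi2} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, arXiv:2101.09538.

\bibitem[HL22]{HL} J.~Holstein and A.~Lazarev, \emph{Enriched Koszul duality for dg categories}, arXiv:2211.08118.

\bibitem[HLV17]{HLV} M.~Hyland, I.~L\'opez Franco and C.~Vasilakopoulou, \emph{Hopf measuring comonoids and enrichment}, Proc. Lond. Math. Soc. 115 (2017).

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[MRU22]{MRU} D.~McDermott, E.~Rivas and T.~Uustalu, \emph{Sweedler theory of monads}, Proceedings of FoSSaCS 2022.

\bibitem[P\'er22]{Per} M.~P\'eroux, \emph{The coalgebraic enrichment of algebras in higher categories}, J. Pure Appl. Algebra 226 (2022); arXiv:2006.09408.

\bibitem[RZ25]{RZ} D.~Reutter and M.~Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.

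\bibitem[Rez01]{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Str72]{Str} R.~Street, \emph{The formal theory of monads}, J. Pure Appl. Algebra 2 (1972).

\bibitem[Vas19]{Vas} C.~Vasilakopoulou, \emph{Enriched duality in double categories: $\V$-categories and $\V$-cocategories}, J. Pure Appl. Algebra 223 (2019); arXiv:1704.00329.

\end{thebibliography}
\end{document}
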